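\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pf}[1]{\medskip\noindent{\bf\textit{#1:}}}

\begin{document}

\title[Strong comparison for nonlocal Hamilton--Jacobi equations]{Strong Comparison for Nonlocal Hamilton--Jacobi Equations without Conditions on the Boundary Dynamics.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Cauchy--Dirichlet problems for nonlocal Hamilton--Jacobi equations whose solutions may fail to attain the boundary data. We prove that the strong comparison principle holds in every bounded Lipschitz domain as soon as the kernel of the nonlocal operator is not integrable. The Hamiltonian satisfies standard continuity conditions. It need not be convex or coercive, and nothing is assumed about its behavior at the boundary. For each integrable kernel the principle fails, already for a linear equation in a ball. For uniformly elliptic operators of order $\alpha<1$ and Bellman or Isaacs Hamiltonians with Lipschitz drifts in $C^2$ domains, we show that the solution is continuous up to the boundary if $\alpha\ge 1/2$, and that it can be discontinuous there if $\alpha<1/2$. Existence, uniqueness and convergence as $t\to+\infty$ follow.
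\end{abstract}

\maketitle

\section{Introduction.}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $Q=\Omega\times(0,+\infty)$. The subject of this paper is the problem
\begin{equation}\tag{CP}\label{CP}
\left\{\begin{array}{rll}
\partial_t u-\I(u(\cdot,t),x)+H(x,t,u,Du)&=0&\mbox{in } Q,\\
u&=\varphi&\mbox{in } \Omega^c\times(0,+\infty),\\
u(\cdot,0)&=u_0&\mbox{in } \bar\Omega,
\end{array}\right.
\end{equation}
where $H$ and $u_0$ are continuous and $\varphi$ is bounded and continuous. The nonlocal operator is
\begin{equation}\label{op}
\I(\phi,x)=\int_{\R^n}[\phi(x+z)-\phi(x)-\mathbf 1_B(z)D\phi(x)\cdot z]\,k(z)\,dz,
\end{equation}
where $B$ is the unit ball and $k\ge0$ is measurable with $\int\min\{1,|z|^2\}k(z)dz<\infty$. The main examples are the kernels $k(z)=K(z)|z|^{-n-\alpha}$ with $K$ bounded and $\alpha\in(0,2)$.

When the diffusion dominates the gradient term, the boundary values are attained~\cite{BCI}. In the opposite regime they can be lost (see for instance~\cite{QR}), and the Dirichlet condition is imposed in the generalized viscosity sense. Well-posedness then rests on a \textsl{strong comparison principle}, that is, on comparison between semicontinuous sub and supersolutions. For local equations such results go back to Soner~\cite{Soner}, Barles and Perthame~\cite{BP}, Barles and Burdeau~\cite{BB} and Barles and Rouy~\cite{BR}. They require some information on the dynamics at the boundary, because a trajectory which grazes $\partial\Omega$ can carry a discontinuity into the domain.

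For~\eqref{CP}, Barles and Topp~\cite{BT} proved strong comparison in smooth domains in two cases. In the first, $H=H_0(x,u,p)-f(x,t)$ and $H_0$ is coercive of order $m>\alpha$. In the second, which extends the stationary result of Topp~\cite{Topp}, $\alpha<1$, $K$ is bounded below near the origin, and $H$ is a Bellman Hamiltonian whose drifts $b_\beta$ are Lipschitz in $(x,t)$. In this case the lateral boundary is split into the set $\Gamma_{in}$ where all the drifts point strictly inside, the set $\Gamma_{out}$ where none does, and the remaining set $\Gamma$. It is assumed that
\begin{equation}\tag{$\Sigma$}\label{Sigma}
\mbox{each of these three sets is a union of connected components.}
\end{equation}
This excludes even a nonzero constant drift in a disc. A similar partition is used by Ghilli~\cite{Ghilli} for Neumann problems.

The results that we know of without~\eqref{Sigma} concern linear equations. Han, Song and Wang~\cite{HSW} construct solutions from exit times, under a hypothesis on the exit distribution near the irregular boundary points. Zhang and Zhao~\cite{ZZ} obtain existence and uniqueness, with zero exterior data, for an arbitrary drift of class $C^\beta$ provided $\beta\ge2(1-\alpha)$. This forces $\alpha\ge1/2$, and they leave the removal of the condition as an open problem.

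We show that no condition at the boundary is needed. Strong comparison holds in $Q$ whenever $\int k=+\infty$, with no convexity or coercivity of $H$ and no regularity in time beyond continuity (Theorem~\ref{main}). This condition on $k$ cannot be weakened (Theorem~\ref{sharp}). We also determine what happens on the boundary when~\eqref{Sigma} is dropped from the Bellman theorem of~\cite{BT}: the solution remains continuous on $\bar Q$ if $\alpha\ge1/2$, and in general does not if $\alpha<1/2$ (Theorem~\ref{bdry}).

The proof of Theorem~\ref{main} starts from a familiar splitting. The jumps longer than $r$ contribute to $-\I$ a convolution and a term $N_ru$, where $N_r\to+\infty$ as $r\to0$. The convolution ignores null sets and small translations, and $N_r$ absorbs any bounded error. It follows that a bound on $u-v$ which holds almost everywhere also holds at each point where both viscosity inequalities are available. We deduce that the part of the boundary where the subsolution $u$ is well above $\varphi$ is disjoint from the part where the supersolution $v$ is well below $\varphi$. We can then use Soner's inward shift~\cite{Soner} with opposite signs on these two sets. The shift is thus chosen from $u$ and $v$ rather than from $H$.

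Two cases lie outside our results. For coercive Hamiltonians, the theorem of~\cite{BT} also covers integrable kernels and includes an inequality on the lateral boundary, and we do not recover these parts of it. Also, we remove the restriction of~\cite{ZZ} only for viscosity solutions, Lipschitz drifts and kernels independent of $x$, whereas~\cite{ZZ} allows H\"older drifts and variable kernels.

\medskip
\noindent
{\bf Organization of the Paper:} Section~\ref{secdef} fixes the notion of solution, and Section~\ref{secmain} contains the hypotheses and the main statements. Section~\ref{secbc} collects three lemmas on boundary behavior. The main theorems are proved in Section~\ref{secproof}; the proof of Theorem~\ref{main} does not use Section~\ref{secbc}. Existence and large time behavior are treated in Section~\ref{secex}.

\section{Notation and Notion of Solution.}\label{secdef}

We write $P=(x,t)$, $Q_T=\Omega\times(0,T]$ and $\partial^lQ=\partial\Omega\times(0,+\infty)$. The signed distance to $\partial\Omega$, positive in $\Omega$, is denoted by $d$. We extend $\varphi$ to a bounded continuous function on $\R^n\times[0,+\infty)$.

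Since $\Omega$ is Lipschitz, there are $e\in C_c^\infty(\R^n;\R^n)$ and $c_0>0$ such that
\begin{equation}\label{inward}
B_{c_0s}(y+se(y))\subset\Omega\quad\mbox{for all } y\in\bar\Omega,\ 0<s\le c_0.
\end{equation}
Indeed, a constant vector has this property locally. One glues these vectors with a partition of unity and performs the corresponding translations one after another.

For $0<r<1$ we set $k_r=k\mathbf 1_{\{|z|>r\}}$ and
\[
N_r=\int k_r\,dz,\qquad m_r=\int_B|z|k_r\,dz,\qquad \sigma_r=\int_{|z|\le r}|z|^2k\,dz .
\]
Then $\sigma_r\to0$ as $r\to0$. Since $m_r\le m_\rho+\rho N_r$ for $r<\rho$,
\begin{equation}\label{Nr}
\int k=+\infty\quad\mbox{implies}\quad N_r\to+\infty\ \mbox{ and }\ m_r/N_r\to0\quad\mbox{as } r\to0.
\end{equation}

Let $u$ be bounded and upper semicontinuous (usc) on $\bar Q_T$. We let $U=u^\varphi$ be the usc function on $\R^n\times[0,T]$ equal to $u$ for $x\in\Omega$, to $\max\{u,\varphi\}$ for $x\in\partial\Omega$, and to $\varphi$ for $x\notin\bar\Omega$. For $v$ bounded and lower semicontinuous (lsc), $V=v_\varphi$ is defined in the same way with a minimum.

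We call $U$ \textsl{active} at $(x,t)$ if $x\in\Omega$ or $U(x,t)>\varphi(x,t)$. We call $V$ active at $(x,t)$ if $x\in\Omega$ or $V(x,t)<\varphi(x,t)$. Active points have $x\in\bar\Omega$. At any other point, $x\notin\Omega$ and the function equals $\varphi$. Finally, $\I(w,x,p)$ is the integral~\eqref{op} for the function $w$, with $p$ in place of the gradient.

\begin{defi}\label{defsol}
The function $u$ is a subsolution of the Dirichlet problem in $Q_T$ if
\begin{equation}\label{subineq}
\partial_t\phi(x,t)+H(x,t,U(x,t),D\phi(x,t))\le\I(U(\cdot,t),x,D\phi(x,t))
\end{equation}
whenever $t>0$, $U$ is active at $(x,t)$, $\phi\in C^2$, and $U-\phi$ has a local maximum at $(x,t)$ relative to $\R^n\times[0,T]$. It is a subsolution of~\eqref{CP} if moreover $u(\cdot,0)\le u_0$. Supersolutions are defined with $V$, local minima and the reverse inequalities. The definitions for $T=+\infty$ are the same, with boundedness required on each $\bar Q_T$.

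A solution of~\eqref{CP} is a function $w$ on $Q$ whose usc and lsc envelopes on $\bar Q$ are a subsolution and a supersolution of~\eqref{CP}.
\end{defi}

The integrand in~\eqref{subineq} is at most $C\min\{1,|z|^2\}$, so the integral is defined in $[-\infty,+\infty)$. Letting the truncation radius tend to $0$ in \cite[Definition 2.1]{BT} gives~\eqref{subineq}, and the converse is immediate. For compatible data, the relaxed initial condition used there implies the classical one \cite[Lemma 4.1]{BT}. Lemma~\ref{inner} will show that, when $\int k=+\infty$, nothing is lost by defining solutions on $Q$ only.

We use the usual stability property (see~\cite{BI}). Let $U_j$ be uniformly bounded, with $\limsup U_j(P_j')\le U(P')$ whenever $P_j'\to P'$. Suppose that $P_j\to P$, $p_j\to p$, $U_j(P_j)\to U(P)$, and that $U_j(x_j+z,t_j)-U_j(P_j)-p_j\cdot z\le C|z|^2$ on a fixed ball. Fatou's lemma then gives
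\begin{equation}\label{fatou}
\limsup_{j\to\infty}\I(U_j(\cdot,t_j),x_j,p_j)\le\I(U(\cdot,t),x,p).
\end{equation}
If $U$ is active at $P$ and the exterior data converge locally uniformly, then $U_j$ is active at $P_j$ for large $j$. For example, adding $j((t-T)^+)^3$ to a test function shows that a subsolution on a longer time interval restricts to a subsolution in $Q_T$.

\section{Assumptions and Main Results.}\label{secmain}

\subsection{Structural Assumptions and Examples.}
Our only condition on the kernel is
\begin{equation}\tag{K}\label{K}
\int_{\R^n}k(z)\,dz=+\infty.
\end{equation}
For each $T>0$, the following hypotheses are understood to hold for all $x,y\in\bar\Omega$, $t\in[0,T]$ and $p,q\in\R^n$. The constants and auxiliary functions may depend on $T$.

\medskip\noindent
(H0) \textsl{$u_0=\varphi(\cdot,0)$ on $\partial\Omega$.}

\medskip\noindent
(H1) \textsl{There is $h\in C(\bar\Omega)$ such that, for $a\ge a'$,}
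\[
H(x,t,a,p)-H(x,t,a',p)\ge h(x)(a-a').
\]

\noindent
(S) \textsl{For every $R>0$ and $\eta\in(0,1)$ there are $\mu\in[1-\eta,1]$ and a nondecreasing $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0^+)=0$ such that, for $|a|\le R$,}
\[
H(y,t,\mu a,q)-\mu H(x,t,a,p/\mu)\le\eta+\omega\big(|x-y|(1+|p|)+|p-q|\big).
\]

We also define the real number
\begin{equation}\label{lambda0}
\lambda_0=\inf_{x\in\bar\Omega}\Big\{h(x)+\int_{\Omega^c-x}k(z)\,dz\Big\},
\end{equation}
on which no sign condition is imposed.

With $\mu=1$, (S) is a standard continuity condition for first-order equations. It holds for Bellman and Isaacs Hamiltonians
\begin{equation}\label{isaacs}
H(x,t,a,p)=\inf_\gamma\sup_\beta\{c_{\beta\gamma}(x,t)a-b_{\beta\gamma}(x,t)\cdot p-f_{\beta\gamma}(x,t)\}
\end{equation}
with bounded equicontinuous coefficients and drifts uniformly Lipschitz in $x$. It also holds for the sublinear Hamiltonians of~\cite{BT}, as one sees by iterating their condition (A2-a).

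The parameter $\mu$ serves, as in~\cite{BT}, to include superlinear Hamiltonians. Suppose that $m>1$, $a_0>0$, and that for $|a|\le R$, $|q|\le1$ and $\mu<1$ close to $1$,
\begin{align*}
H(x,t,a,p)-\mu H(x,t,a/\mu,p/\mu)&\le(1-\mu)(C_R-a_0|p|^m),\\
H(y,t,a,p)-H(x,t,a,p+q)&\le\omega_R(|x-y|)(1+|p|^m)\\
&\qquad+(1+|p|)^{m-1}\omega_R(|q|),
\end{align*}
where $\omega_R$ is a modulus of continuity. These are (A1-b) and (A2-b) of~\cite{BT}, now with arbitrary time dependence and no relation between $m$ and $k$. To check (S), fix $\mu\in[1-\eta,1)$ with $(1-\mu)C_R\le\eta$, and let $|x-y|(1+|p|)+|p-q|$ stay bounded. For large $|p|$, the left side of (S) is at most $-(1-\mu)a_0|p|^m+o(|p|^m)<0$. For bounded $p$, the required estimate follows from the first inequality and the continuity of $H$.

\subsection{Main Results.}

\begin{teo}\label{main}{\bf (Strong Comparison Principle)}
Let $\Omega$ be a bounded Lipschitz domain and assume \eqref{K}, (H1) and (S). If $u$ and $v$ are a bounded subsolution and a bounded supersolution of the Dirichlet problem in $Q_T$, then
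\begin{equation}\label{est}
u(x,t)-v(x,t)\le e^{-\lambda_0t}\sup_{\R^n}\,(u^\varphi-v_\varphi)^+(\cdot,0)\quad\mbox{for all }(x,t)\in Q_T.
\end{equation}
In particular, if (H0) holds and $u,v$ are a subsolution and a supersolution of~\eqref{CP}, then $u\le v$ in $Q_T\cup(\bar\Omega\times\{0\})$.
\end{teo}

\begin{teo}\label{sharp}{\bf (Necessity of (K))}
Let $\Omega=B$ and let $k$ be any integrable kernel. There are data satisfying (H0), (H1) and (S), with $\varphi=0$ and $H=-b(t)\cdot p+F(x,t)$ for a smooth bounded $b$, for which~\eqref{CP} has a bounded subsolution $u$ and a bounded supersolution $v$ with $u(0,\pi)>v(0,\pi)$.
\end{teo}

For the behavior up to the boundary we take the kernels of the Bellman theorem in~\cite{BT}, and a class of Hamiltonians which contains~\eqref{isaacs} when the drifts are uniformly Lipschitz in $(x,t)$.

\medskip\noindent
(UE) \textsl{$k(z)=K(z)|z|^{-n-\alpha}$ with $\alpha\in(0,1)$, where $K$ is bounded and $K\ge c_1>0$ near the origin.}

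\medskip\noindent
(L) \textsl{There is a function $H^\infty(x,t,p)$, positively $1$-homogeneous in $p$, such that for $|a|\le R$ and $t,s\in[0,T]$,}
\begin{gather*}
|H(x,t,a,p)-H^\infty(x,t,p)|\le C_R,\\
|H^\infty(x,t,p)-H^\infty(y,s,q)|\le C|p-q|+C(|x-y|+|t-s|)|p|.
\end{gather*}

\noindent
Under (UE) the last term in~\eqref{op} is a constant drift. We move it into $H$, which affects none of the hypotheses.

\begin{teo}\label{bdry}{\bf (Continuity up to the Boundary)}
Assume (UE) and that $\partial\Omega$ is of class $C^2$.

\noindent
{\bf (i)} If $\alpha\ge1/2$ and (H0), (H1), (S), (L) hold, then every solution of~\eqref{CP} extends continuously to $\bar Q$.

\noindent
{\bf (ii)} If $\alpha<1/2$, there are $u_0\in C_c^\infty(\Omega)$ and a smooth bounded drift $b(t)$ such that, for $\varphi=0$ and $H=-b(t)\cdot p$, no solution of~\eqref{CP} extends continuously to $\bar Q$.
\end{teo}

In both cases there is exactly one solution, and it is continuous in $Q$ (Theorem~\ref{exist}). Comparing with this solution in case (i), we obtain for every subsolution $u$ and supersolution $v$ of~\eqref{CP}
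\[
\limsup_{Q\ni P'\to P}u(P')\le\liminf_{Q\ni P'\to P}v(P')\quad\mbox{for all }P\in\bar Q.
\]

\section{Boundary Condition and Cone Condition.}\label{secbc}

We state the lemmas for subsolutions. The versions for supersolutions follow from the symmetry
\begin{equation}\label{sym}
(u,\varphi,H)\mapsto\big(-u,-\varphi,-H(x,t,-a,-p)\big),
\end{equation}
which preserves (L).

\begin{lema}\label{inner}
Assume~\eqref{K}. If $u$ is a subsolution of the Dirichlet problem in $Q_T$ and $P_0\in\partial\Omega\times(0,T]$, then
\[
U(P_0)=\max\Big\{\limsup_{Q_T\ni P\to P_0}u(P),\ \varphi(P_0)\Big\}.
\]
\end{lema}

\pf{Proof} The inequality $\ge$ is clear. If it is strict, there are $\delta>0$ and a compact neighborhood of $P_0$ in which $\varphi\le U(P_0)-2\delta$, and in which $U\le U(P_0)-2\delta$ at all points with $x\notin\partial\Omega$. For $L$ large, $U-L|P-P_0|^2$ has a local maximum at a point $P$ inside this neighborhood, with $U(P)\ge U(P_0)$. Thus $U$ is active at $P$, and the integrand in~\eqref{subineq} is at most $-\delta$ for almost every small $z$. By~\eqref{K} the integral equals $-\infty$, which is impossible. \qed

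\medskip
In the rest of this section $\partial\Omega$ is $C^2$, (UE) and (L) hold, and $u$ is a subsolution in $Q$. We fix $P_0=(x_0,t_0)\in\partial^lQ$ and write $\nn=Dd(x_0)$. By (L), for $G>0$, bounded $a$ and $P$ near $P_0$,
\begin{equation}\label{Hlow}
H(P,a,G(\pm\nn+q))\ge G\big(H^\infty(P_0,\pm\nn)-C|q|-C|P-P_0|\big)-C.
\end{equation}

The next lemma is a variant of \cite[Lemma 4.2]{BT} in which the sign condition is imposed at a single point. For linear equations, the role of the exponent $1/2$ in this question was found in~\cite{ZZ}.

\begin{lema}\label{classical}
If $H^\infty(P_0,\nn)>0$, or if $H^\infty(P_0,\nn)=0$ and $\alpha\ge1/2$, then $u(P_0)\le\varphi(P_0)$.
\end{lema}

\pf{Proof} Suppose that $U(P_0)-\varphi(P_0)=3\delta>0$. Take a compact neighborhood of $P_0$ in which $d$ is $C^2$ and $|\varphi-\varphi(P_0)|\le\delta$. For small $s>0$, let $P=(x,t)$ maximize $U-\phi$ over the points of this neighborhood which lie in $\bar Q$, where
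\[
\phi=s^{-2}\big(d(x)+|P-P_0|^2\big).
\]
Then $0\le\phi(P)\le U(P)-U(P_0)$. Hence $P\to P_0$ as $s\to0$, and upper semicontinuity gives $\phi(P)\to0$. That is, $d(x)=o(s^2)$ and $|P-P_0|=o(s)$. Moreover $U(P)$ exceeds all nearby values of $\varphi$ by at least $2\delta$. So $U$ is active at $P$, and $P$ is a local maximum of $U-\phi$ in $\R^{n+1}$.

For $z$ in a fixed small ball, $U(x+z,t)-U(P)$ is at most $Cs^{-2}|z|$ if $x+z\in\bar\Omega$, and at most $-2\delta$ otherwise. For every small $\rho>0$ with $\rho\ge d(x)$, the set $B_{3\rho}(x)\setminus\bar\Omega$ contains a ball of radius $\rho$. By (UE), the right side of~\eqref{subineq} is therefore at most $Cs^{-2\alpha}-c\delta\rho^{-\alpha}$. As $\rho$ can be taken to be $o(s^2)$, its product with $s^{2\alpha}$ tends to $-\infty$.

On the other hand, $D\phi(P)=s^{-2}(\nn+O(s))$ and $\partial_t\phi(P)=O(s^{-1})$. By~\eqref{Hlow}, the left side of~\eqref{subineq} is at least $s^{-2}H^\infty(P_0,\nn)-Cs^{-1}$. Under either hypothesis its product with $s^{2\alpha}$ is bounded below, a contradiction. \qed

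\medskip
We also need the cone condition of~\cite{Topp} and \cite[Section 5.2]{BT}, without convexity of $H$. The use of $d^{1-\alpha}$ in the proof comes from those papers.

\begin{lema}\label{cone}
Assume $H^\infty(P_0,-\nn)>0$ and let $\ell=\limsup_{Q\ni P\to P_0}u(P)$. There are $c\in(0,1)$ and points $P_j=(x_j,t_j)\in Q$ such that
\[
P_j\to P_0,\qquad u(P_j)\to\ell,\qquad d(x_j)\ge c|P_j-P_0|.
\]
\end{lema}

\pf{Proof} Put $h_0=H^\infty(P_0,-\nn)$. For $A\ge1$ and $\delta,s,\eps\in(0,1)$, consider
\begin{gather*}
E=\{P\in Q:\ d(x)\le2s,\ |P-P_0|\le3As\},\\
\phi=-\delta\Big(\frac{d(x)}s\Big)^{1-\alpha}+\frac\eps{d(x)}+\delta\frac{|P-P_0|^2}{A^2s^2}.
\end{gather*}
For $s$ small we have $u\le\ell+\delta$ in $E$. For $\eps$ small in terms of $s$ we have $\sup_E(u-\phi)\ge\ell-\delta$. The supremum is attained at some $P=(x,t)\in E$, and these two bounds give
\[
u(P)\ge\ell-3\delta,\qquad |P-P_0|\le2As.
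\]
We show that, for a suitable $A$ independent of $\delta$, we have $d(x)\ge s$ whenever $s$ is small enough. The lemma then follows by letting $\delta$ and $s$ tend to $0$.

Suppose that $d:=d(x)<s$. Then $P$ is interior to $E$, and $B_{d/2}(x)\times\{t\}\subset E$. Let
\[
G=\delta(1-\alpha)s^{\alpha-1}d^{-\alpha}+\eps d^{-2}\ \ge\ \delta(1-\alpha)/s.
\]
The first derivatives of the quadratic term of $\phi$ are at most $CG/A$ in $E$. Here and below $C$ is independent of $A,\delta,s,\eps$. Hence $D\phi(P)=-G\,Dd(x)+O(G/A)$, and by~\eqref{Hlow} the left side of~\eqref{subineq} is at least $G(h_0-C/A-CAs)-C$. We fix $A$ so that $C/A\le h_0/4$. The left side is then at least $Gh_0/2$ for small $s$.

Since $|D\phi(\cdot,t)|\le CG$ in $B_{d/2}(x)$, the right side of~\eqref{subineq} is at most
\[
CGd^{1-\alpha}+Cd^{-\alpha}\le CGs^{1-\alpha}/\delta .
\]
For small $s$ this is a contradiction. \qed

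\section{Proof of the Main Results.}\label{secproof}

\subsection{Doubling of Variables.}
In this subsection and the next, $u$ and $v$ are a bounded subsolution and a bounded supersolution of the Dirichlet problem in $Q_T$, and $R$ is a bound for $|U|$, $|V|$ and $|\varphi|$. We first record what the viscosity inequalities give at a doubled maximum. The time shift $\tau$ is needed only for Theorem~\ref{bdry}.

\begin{lema}\label{double}
Let $\mu\in(0,1]$, $\rho\in(0,1)$, $\tau\in\R$ and $\Phi\in C^2$. Assume that $(x,y,t)$ maximizes
\[
(x',y',t')\mapsto\mu U(x',t'+\tau)-V(y',t')-\Phi(x',y',t')
\]
on $\bar B_\rho(x)\times\bar B_\rho(y)\times I$, where $I$ is a compact neighborhood of $t$ in $(0,T]$. If $\tau\ne0$, assume that $I$ and $I+\tau$ lie in $(0,T)$. Suppose that $U$ is active at $(x,t+\tau)$ and $V$ is active at $(y,t)$. Set $p=D_x\Phi$ and $q=-D_y\Phi$ at $(x,y,t)$, and
\begin{gather*}
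\D=\mu U(x,t+\tau)-V(y,t),\\
\mathcal H=\mu H(x,t+\tau,U(x,t+\tau),p/\mu)-H(y,t,V(y,t),q).
\end{gather*}
Let $C_\Phi$ bound the Hessian of $z\mapsto\Phi(x+z,y+z,t)$ in $B_\rho$. Then for $0<r<\rho$,
\begin{equation}\label{two}
\begin{split}
\partial_t\Phi+\mathcal H+N_r\D\le{}& C_\Phi\sigma_r+m_r|p-q|\\
&+\int[\mu U(x+z,t+\tau)-V(y+z,t)]\,k_r(z)\,dz.
\end{split}
\end{equation}
\end{lema}

\pf{Proof} Let $\Phi_1=\Phi+|x'-x|^2+|y'-y|^2+|t'-t|^2$, so that the maximum is strict, and maximize
\[
\mu U(x',s'+\tau)-V(y',t')-\Phi_1(x',y',t')-j(s'-t')^2
\]
over $\bar B_\rho(x)\times\bar B_\rho(y)\times I^2$. As $j\to\infty$, the maximum points converge to $(x,y,t,t)$, and the values of $U$ and $V$ there converge to $U(x,t+\tau)$ and $V(y,t)$. Both functions are therefore active at these points for large $j$. We subtract the inequality for $V$ from $\mu$ times the inequality for $U$. The terms $2j(s'-t')$ cancel, and~\eqref{fatou} yields
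\[
\partial_t\Phi+\mathcal H\le\mu\I(U(\cdot,t+\tau),x,p/\mu)-\I(V(\cdot,t),y,q).
\]
In particular both integrals are finite, and the right side is the integral against $k$ of
\[
\mu U(x+z,t+\tau)-V(y+z,t)-\D-\mathbf 1_B(z)(p-q)\cdot z.
\]
For $|z|\le r$ this expression is at most $C_\Phi|z|^2$, by maximality. Integrating term by term over $|z|>r$ gives~\eqref{two}. \qed

\medskip
Now assume \eqref{K}, (H1) and (S). Fix $\eta\in(0,1)$, take $\mu$ and $\omega$ from (S), and set $W=\mu U-V$. Let $\theta\ge0$ be a continuous function on $[0,T]$ such that
\begin{equation}\label{ae}
W(\cdot,t)\le\theta(t)\quad\mbox{a.e.\ in }\R^n,\quad\mbox{for every }t\in[0,T].
\end{equation}

Consider the situation of Lemma~\ref{double} with $\tau=0$ and $\D\ge0$, and write
\[
\Xi=|x-y|(1+|p|)+|p-q|.
\]
By (S) and (H1), $\mathcal H\ge h(y)\D-\eta-\omega(\Xi)$. Replacing $U(x+z,t)$ by $U(y+z,t)$ in the integral in~\eqref{two} changes it by at most $R\,\iota_r(x-y)$, where
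\[
\iota_r(\xi)=\|k_r(\cdot-\xi)-k_r\|_{L^1(\R^n)}\to0\quad\mbox{as }\xi\to0,\mbox{ for fixed }r.
\]
We thus obtain
\begin{equation}\label{key}
\begin{split}
\partial_t\Phi+h(y)\D+N_r(\D-\theta(t))+\int[\theta(t)-W(y+z,t)]\,k_r(z)\,dz\qquad&\\
\le\eta+\omega(\Xi)+m_r\Xi+C_\Phi\sigma_r+R\,\iota_r(x-y),&
\end{split}
\end{equation}
and the integral is nonnegative by~\eqref{ae}.

\begin{lema}\label{absorb}
Consider a sequence of functions $\Phi$ and points $(x,y,t)$ as in Lemma~\ref{double}, with $\tau=0$ and $\rho$ fixed. If $x-y\to0$ and $\partial_t\Phi$, $C_\Phi$ and $\Xi$ stay bounded, then $\limsup(\D-\theta(t))\le0$.
\end{lema}

\pf{Proof} Otherwise $\D-\theta(t)\ge g>0$ along a subsequence. Passing to the limit in~\eqref{key} with $r$ fixed gives $gN_r\le C(1+m_r)$, where $C$ is independent of $r$. This contradicts~\eqref{Nr}. \qed

\medskip
The next statement turns~\eqref{ae} into a pointwise bound. It applies at boundary points as well as in $Q_T$.

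\begin{prop}\label{point}
If $U$ and $V$ are both active at $P_0=(x_0,t_0)$ and $t_0\in(0,T]$, then $W(P_0)\le\theta(t_0)$.
\end{prop}

\pf{Proof} Suppose that $W(P_0)-\theta(t_0)=2g>0$. Fix $\delta>0$. If $x_0\in\partial\Omega$, we take it so small that $\mu(U-\varphi)$ and $\varphi-V$ both exceed $3\delta$ at $P_0$. By semicontinuity, there is a compact neighborhood $\mathcal N=\bar B_{2\rho}(x_0)\times I$ of $P_0$ in $\R^n\times(0,T]$ on which
\[
\mu U\le\mu U(P_0)+\delta,\quad V\ge V(P_0)-\delta,\quad|\varphi-\varphi(P_0)|\le\delta,\quad\theta\le\theta(t_0)+g.
\]
If $x_0\in\Omega$, we also require $\mathcal N\subset Q_T$. Let $(x,y,t)$ maximize $\mu U(x,t)-V(y,t)-\Phi$ over $(x,t),(y,t)\in\mathcal N$, where
\[
\Phi=\eps^{-2}|x-y|^2+L|(y,t)-P_0|^2.
\]
Comparison with $(x_0,x_0,t_0)$ gives $\D\ge W(P_0)$ and $\Phi\le2\delta$. For $L$ large and fixed, and $\eps$ small, it follows that $x,y\in B_\rho(x_0)$ and that $I$ is a neighborhood of $t$ in $(0,T]$.

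The inequality $\D\ge W(P_0)$ and the choice of $\mathcal N$ force
\[
\mu U(x,t)\ge\mu U(P_0)-\delta,\qquad V(y,t)\le V(P_0)+\delta.
\]
Hence $U$ is active at $(x,t)$ and $V$ is active at $(y,t)$. Moreover $x-y\to0$ as $\eps\to0$, $|x-y||p|\le4\delta$, and $p-q=2L(y-x_0)$. The quantities $\partial_t\Phi$ and $C_\Phi$ are bounded too. So Lemma~\ref{absorb} applies, and it contradicts $\D-\theta(t)\ge g$. \qed

\subsection{The Strong Comparison Principle.}\mbox{}

\pf{Proof of Theorem~\ref{main}} Let $M_0=\sup_{\R^n}(U-V)^+(\cdot,0)$ and fix $\lambda<\lambda_0$. For $\eta\in(0,1)$ and $W=\mu U-V$ as above, define
\[
\kappa=\sup_{t\in[0,T]}e^{\lambda t}\esssup_{x\in\R^n}W^+(x,t),\qquad\theta(t)=\kappa e^{-\lambda t}.
\]
Then~\eqref{ae} holds, and Proposition~\ref{point} gives $\mu u-v\le\kappa e^{-\lambda t}$ at every point of $Q_T$. It is enough to prove that $\limsup_{\eta\to0}\kappa\le M_0$, since~\eqref{est} then follows by letting $\eta\to0$ and $\lambda\to\lambda_0$.

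Assume instead that $\kappa\ge\kappa_0>M_0$ for arbitrarily small values of $\eta$. For these, $\theta\ge\theta_0:=\kappa_0e^{-|\lambda|T}$. Fix such an $\eta$ with
\begin{equation}\label{eta}
\eta R<\min\{\theta_0/3,\ \kappa_0-M_0\},\qquad \eta(1+R\|h-\lambda\|_\infty)<\tfrac23\theta_0(\lambda_0-\lambda).
\end{equation}
We have $W\le\eta R$ for $x\notin\bar\Omega$, and $W(\cdot,0)\le M_0+\eta R$. Thus
\begin{equation}\label{strict}
W(x,t)<\theta(t)\quad\mbox{if } x\notin\bar\Omega\mbox{ or } t=0.
\end{equation}

\medskip\noindent
\textsl{Step 1: choice of the shift.} Consider the compact subsets of $\partial\Omega\times[0,T]$
\[
\Gamma_u=\{\mu(U-\varphi)\ge\tfrac23\theta\},\qquad\Gamma_v=\{\varphi-V\ge\tfrac23\theta\}.
\]
They are disjoint. Indeed, at a common point both functions would be active, and $W\ge\frac43\theta-\eta R>\theta$. This contradicts Proposition~\ref{point} if $t>0$, and~\eqref{strict} if $t=0$. We may therefore choose $\zeta\in C_c^\infty(\R^{n+1};\R^n)$ with
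\[
\zeta(y,t)=e(y)\ \mbox{ near }\Gamma_v,\qquad\zeta(y,t)=-e(y)\ \mbox{ near }\Gamma_u,
\]
where $e$ is the field in~\eqref{inward}.

\medskip\noindent
\textsl{Step 2: the penalized maximum.} Let $\Lambda=4(2R+1)/c_0^2$ and
\[
\xi=\frac{x-y}\eps-\zeta(y,t),\qquad\Phi(x,y,t)=\theta(t)+\Lambda|\xi|^2.
\]
Let $M_\eps$ be the maximum of $\mu U(x,t)-V(y,t)-\Phi$ over $t\in[0,T]$ and $x,y$ at distance at most $2$ from $\Omega$. We claim that
\begin{equation}\label{Meps}
\liminf_{\eps\to0}M_\eps\ge0.
\end{equation}
Let $0<\delta<\theta_0/3$. By the definition of $\kappa$, there is a time $t$ for which the set $E=\{y:W(y,t)>\theta(t)-\delta\}$ has positive measure, and $E\subset\bar\Omega$. The maps $y\mapsto y+\eps\zeta(y,t)$ are diffeomorphisms converging to the identity in $C^1$. Hence $U(\cdot+\eps\zeta(\cdot,t),t)\to U(\cdot,t)$ in $L^1(E)$, as one sees by approximating $U(\cdot,t)$ in $L^1_{loc}$ by continuous functions. For small $\eps$ there is thus a point $y\in E$ with
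\[
\mu U(y+\eps\zeta(y,t),t)-V(y,t)>\theta(t)-2\delta.
\]
The corresponding value of $\xi$ is $0$, so $M_\eps>-2\delta$. This proves~\eqref{Meps}.

From now on $(x,y,t)$ is a point where $M_\eps$ is attained, and $\D=\mu U(x,t)-V(y,t)$. By~\eqref{Meps},
\begin{equation}\label{Dlow}
\D-\theta(t)\ge\Lambda|\xi|^2-o(1).
\end{equation}
In particular $|\xi|\le c_0/2$ for small $\eps$, and $|x-y|\le C\eps$. Along a subsequence, $(x,t)$ and $(y,t)$ converge to a point $\hat P=(\hat x,\hat t)$, and $W(\hat P)\ge\theta(\hat t)$ by semicontinuity. By~\eqref{strict}, $\hat x\in\bar\Omega$ and $\hat t>0$.

\medskip\noindent
\textsl{Step 3: both functions are active for small $\eps$.} Suppose that $U$ is not active at $(x,t)$ along a subsequence. Then $x\notin\Omega$ and $U(x,t)=\varphi(x,t)$. Hence $\hat x\in\partial\Omega$, and~\eqref{Dlow} gives
\[
\varphi(y,t)-V(y,t)\ge\theta(t)-\eta R-o(1)>\tfrac23\theta(t).
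\]
It follows that $y\in\bar\Omega$ and, by semicontinuity, that $\hat P\in\Gamma_v$. Therefore $x=y+\eps(e(y)+\xi)$ for small $\eps$. This point lies in $\Omega$ by~\eqref{inward}, a contradiction.

Suppose next that $V$ is not active at $(y,t)$ along a subsequence. Then $y\notin\Omega$ and $V(y,t)=\varphi(y,t)$. In the same way we find $\mu(U-\varphi)(x,t)>\frac23\theta(t)$, so $x\in\bar\Omega$ and $\hat P\in\Gamma_u$. Now $y=x+\eps(e(y)-\xi)$, and $|e(y)-\xi-e(x)|<c_0$ for small $\eps$. Thus $y\in\Omega$ by~\eqref{inward}, again a contradiction.

\medskip\noindent
\textsl{Step 4: conclusion.} Lemma~\ref{double} now applies with $\rho=1/2$. We have
\[
p=\frac{2\Lambda\xi}\eps,\qquad p-q=-2\Lambda(D\zeta)^T\xi,\qquad\partial_t\Phi=-\lambda\theta(t)-2\Lambda\,\xi\cdot\partial_t\zeta,
\]
so that $\Xi\le C(\eps+|\xi|)$. Since
\[
\Phi(x+z,y+z,t)=\theta(t)+\Lambda|\xi+\zeta(y,t)-\zeta(y+z,t)|^2,
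\]
the constant $C_\Phi$ is bounded independently of $\eps$. Lemma~\ref{absorb} and~\eqref{Dlow} then give
\[
\xi\to0,\qquad\Xi\to0,\qquad\D\to\hat\theta:=\theta(\hat t).
\]

We return to~\eqref{key}. There $\theta(t)-W(y+z,t)$ is nonnegative for a.e.\ $z$, and is at least $\theta(t)-\eta R$ when $y+z\notin\bar\Omega$. The function $y\mapsto\int_{\Omega^c-y}k_r$ is continuous and $\partial\Omega$ is a null set. Letting $\eps\to0$ with $r$ fixed, we get
\[
(h(\hat x)-\lambda)\hat\theta+(\hat\theta-\eta R)\int_{\Omega^c-\hat x}k_r(z)\,dz\le\eta+C\sigma_r .
\]
We let $r\to0$ and use~\eqref{lambda0} to obtain
\[
(\hat\theta-\eta R)(\lambda_0-\lambda)\le\eta(1+R\|h-\lambda\|_\infty).
\]
This contradicts~\eqref{eta} and proves~\eqref{est}. Finally, (H0) and $u(\cdot,0)\le u_0\le v(\cdot,0)$ imply $M_0=0$. \qed

\subsection{Integrable Kernels.}
We adapt the classical example of a grazing characteristic (see for instance~\cite{HSW}), cancelling the convolution by a source term.

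\pf{Proof of Theorem~\ref{sharp}} Let $N=\int k$ and $\bar z=\int_Bzk(z)dz$. Put $\gamma(t)=\sin^2t$ and $\gamma^*(t)=\gamma(\min\{t,\pi/2\})$, so that $0\le\gamma\le\gamma^*$. Writing $y=x+\gamma(t)e_1$, define
\begin{align*}
U(x,t)&=e^{-Nt}(1-|y|)^+\,\mathbf 1_{\{|y-\gamma^*(t)e_1|\le1\}},\\
V(x,t)&=e^{-Nt}(1-|y|)^+\,\mathbf 1_{\{|y-\gamma^*(t)e_1|<1\}}.
\end{align*}
The point $x$ lies on the segment from $y$ to $y-\gamma^*(t)e_1$. So $U$ vanishes for $|x|>1$ and $V$ vanishes for $|x|\ge1$. Hence $U=u^\varphi$ and $V=v_\varphi$ with $\varphi=0$, where $u$ and $v$ are the restrictions to $\bar Q$. Both equal $u_0=(1-|x|)^+$ at $t=0$, and $u(0,\pi)=e^{-N\pi}>0=v(0,\pi)$.

For each $t$, we have $U(\cdot,t)=V(\cdot,t)$ a.e., and $U$ is continuous at $(x,t)$ for a.e.\ $x$. By dominated convergence, $F(x,t)=\int U(x+z,t)k(z)dz$ is continuous. Take
\[
H=-(\gamma'(t)e_1+\bar z)\cdot p+F(x,t).
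\]
For $w=U$ and for $w=V$, the viscosity inequality then concerns the sign of
\[
\partial_t\phi-\gamma'(t)\partial_{x_1}\phi+Nw,
\]
and the first two terms form the derivative of $\phi$ along the curves on which $y$ is constant.

Along these curves $e^{Nt}U$ is nonincreasing, because $\{s\ge0:|y-se_1|\le1\}$ is an interval containing $0$ when $|y|<1$. So $u$ is a subsolution. The function $V$ is active only for $x\in B$. Along the curve through such a point, $e^{Nt}V$ is constant on a time interval to the left of $t$. Indeed, the indicator equals $1$ there if $t\le\pi/2$, and $\gamma^*$ is constant there if $t>\pi/2$. So $v$ is a supersolution. \qed

\subsection{Continuity up to the Boundary.}\mbox{}

\pf{Proof of Theorem~\ref{bdry}} {\bf (i)} Let $w$ be a solution, with envelopes $u=w^*$ and $v=w_*$. By Theorem~\ref{main}, $u=v$ in $Q$, and $u=v=u_0$ at $t=0$. In particular $U$ and $V$ coincide and are continuous at all points with $x\notin\partial\Omega$. It remains to show that $\ell^+=u(P_0)$ equals $\ell^-=v(P_0)$ for $P_0\in\partial^lQ$. We shall use only this continuity and (L), both of which are preserved by~\eqref{sym}.

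Suppose that $\ell^-<\ell^+$. Then $\ell^-<\varphi(P_0)$ or $\ell^+>\varphi(P_0)$, and by symmetry we may assume the former. Lemma~\ref{classical} applied to $-v$ gives $H^\infty(P_0,-\nn)>0$. Let $c$ and $P_j=P_0+(\xi_j,\tau_j)$ be given by Lemma~\ref{cone}, and put $\eps_j=|P_j-P_0|$. Fix $\delta>0$ with
\[
4\delta<\min\{\ell^+,\varphi(P_0)\}-\ell^-.
\]
Choose $\rho<\min\{1,t_0/2\}$ such that, for $|x-x_0|\le2\rho$ and $|t-t_0|\le2\rho$,
\begin{gather*}
|Dd-\nn|\le c/8,\qquad|\varphi-\varphi(P_0)|\le\delta,\\
U\le\max\{\ell^+,\varphi(P_0)\}+\delta,\qquad U\le\ell^++\delta\ \mbox{ if }x\in\Omega.
\end{gather*}
Let $(x,y,t)$ maximize
\[
U(x,t+\tau_j)-V(y,t)-\Lambda\eps_j^{-2}|x-y-\xi_j|^2-L|(y,t)-P_0|^2
\]
over $x,y\in\bar B_{2\rho}(x_0)$ and $|t-t_0|\le\rho$. Comparison with $(x_0+\xi_j,x_0,t_0)$ shows that, for large $j$,
\[
\D=U(x,t+\tau_j)-V(y,t)\ge\ell^+-\ell^--\delta.
\]
It also shows that, for $\Lambda$ and $L$ large and fixed, $|x-y-\xi_j|\le c\eps_j/4$ and $|(y,t)-P_0|\le\rho/2$.

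If $y\notin\bar\Omega$, then $\D\le(\ell^+-\varphi(P_0))^++2\delta$, which is excluded by the choice of $\delta$. So $y\in\bar\Omega$. From $d(x_0+\xi_j)\ge c\eps_j$ we get $\nn\cdot\xi_j\ge7c\eps_j/8$. Since $|x-y|\le2\eps_j$,
\[
d(x)-d(y)\ge\nn\cdot(x-y)-\tfrac c8|x-y|\ge\tfrac38c\eps_j,
\]
and hence $x\in\Omega$. Consequently $V(y,t)\le\ell^++\delta-\D\le\ell^-+2\delta<\varphi(y,t)$. Both functions are therefore active, and Lemma~\ref{double} applies with $\mu=1$ and $\tau=\tau_j$.

Here $|p|\le C/\eps_j$ and $|x-y|+|\tau_j|\le3\eps_j$, while $|p-q|$, $\partial_t\Phi$ and $C_\Phi$ are bounded. By (L), $\mathcal H$ is bounded. Along a subsequence on which $(y,t)$ converges, the integral in~\eqref{two} tends to $0$ for each fixed $r$, by dominated convergence. We obtain $3\delta N_r\le C(1+m_r)$ for all small $r$, contrary to~\eqref{Nr}.

\medskip\noindent
{\bf (ii)} Fix $x_0\in\partial\Omega$, $\nn=Dd(x_0)$ and a small $t_0>0$. Set
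\[
b(t)=\sin(t_0-t)\,\nn,\qquad\varrho(t)=1-\cos(t_0-t).
\]
For $t_0$ small, the ball of radius $\varrho(t)$ centered at $x_0+\varrho(t)\nn$ lies in $\Omega$ for all $t\in[0,t_0)$. Let $\chi\in C_c^\infty(B)$ be radial and nonincreasing, with $\chi(0)=1$. By (UE) and scaling, there is $C_1$ such that $|\I(\chi(\cdot/\varrho),x)|\le C_1\varrho^{-\alpha}$ for all $x$ and $\varrho>0$. For $t<t_0$ define
\[
\psi(x,t)=\chi(y)-C_1\int_0^t\varrho(s)^{-\alpha}ds,\qquad y=\frac{x-x_0}{\varrho(t)}-\nn,
\]
and let $u_0=\psi(\cdot,0)\in C_c^\infty(\Omega)$. Since $\varrho'\nn=-b$, $\varrho'<0$ and $y\cdot D\chi(y)\le0$,
\[
\partial_t\psi-b\cdot D\psi=-\frac{\varrho'}\varrho\,y\cdot D\chi(y)-C_1\varrho^{-\alpha}\le\I(\psi(\cdot,t),x).
\]
Also $\psi\le0$ for $x\notin\Omega$. So $\psi$ is a subsolution of~\eqref{CP} in $Q_T$ for every $T<t_0$.

Because $2\alpha<1$, we can take $t_0$ so small that $C_1\int_0^{t_0}\varrho^{-\alpha}\le1/2$. By Theorem~\ref{main}, any solution $w$ satisfies $w(x_0+\varrho(t)\nn,t)\ge1/2$ for $0<t<t_0$. For $t$ slightly larger than $t_0$ we have $H^\infty(x_0,t,\nn)=\sin(t-t_0)>0$, and Lemma~\ref{classical} gives $w^*(x_0,t)\le0$. Hence $w$ has no limit at $(x_0,t_0)$. \qed

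\section{Existence and Large Time Behavior.}\label{secex}

With Theorem~\ref{main} available, the remaining results follow from Perron's method and half-relaxed limits, as in \cite[Section 7]{BT}.

\begin{teo}\label{exist}{\bf (Existence and Uniqueness)}
Let $\Omega$ be a bounded Lipschitz domain and assume \eqref{K}, (H0), (H1) and (S). Then~\eqref{CP} has exactly one solution. It is continuous in $Q$ and attains $u_0$ continuously on $\bar\Omega\times\{0\}$. Under the hypotheses of Theorem~\ref{bdry}(i), it belongs to $C(\bar Q)$.
\end{teo}

\pf{Proof} Uniqueness and continuity follow from Theorems~\ref{main} and~\ref{bdry}. By comparison, it suffices to construct a solution on each interval $[0,T]$.

By (H0), the function $g$ equal to $u_0$ in $\bar\Omega$ and to $\varphi(\cdot,0)$ elsewhere is continuous. For $\delta>0$ choose $\psi_\delta\in C^2_b(\R^n)$ such that $\psi_\delta\ge g+\delta$ in $\R^n$, $\psi_\delta\le u_0+2\delta$ in $\bar\Omega$, and $\psi_\delta\ge\|\varphi\|_\infty$ outside a compact set. Let $\gamma>\|h\|_\infty$. For $C_\delta$ large, the function $\psi_\delta+C_\delta(e^{\gamma t}-1)$ lies above $\varphi$ in $\Omega^c\times[0,T]$, and by (H1) it is a classical supersolution of the equation in $Q_T$. Lower barriers are built in the same way.

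Let $w$ be the supremum of all subsolutions of~\eqref{CP} in $Q_T$. By Theorem~\ref{main} and Lemma~\ref{inner}, $w$ lies between the barriers. So it is bounded, and $w^*=w_*=u_0$ at $t=0$. The two usual steps of Perron's method~\cite{CIL,BCI,BI} now apply. First, $w^*$ is a subsolution by~\eqref{fatou}. Second, suppose that $(w_*)_\varphi$ violates its inequality at an active point, for a test function $\phi$ touching it strictly from below. Replacing $w$ by $\max\{w,\phi+\delta\}$ near that point, with $\delta$ small, gives a larger subsolution, which is impossible. If the point lies on the lateral boundary, then $\phi+\delta<\varphi$ nearby, so no new boundary inequality has to be checked. Thus $w_*$ is a supersolution. By Lemma~\ref{inner}, the restriction of $w$ to $Q_T$ is a solution. \qed

\begin{teo}\label{large}{\bf (Large Time Behavior)}
In addition to the hypotheses of the first part of Theorem~\ref{exist}, assume that $h$ is independent of $T$ and that $\lambda_0>0$. Suppose that $H(\cdot,t,\cdot,\cdot)\to\bar H$ and $\varphi(\cdot,t)\to\bar\varphi$ locally uniformly as $t\to+\infty$, where $\bar H$ satisfies (S). Then the problem
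\[
-\I(u,x)+\bar H(x,u,Du)=0\ \mbox{ in }\Omega,\qquad u=\bar\varphi\ \mbox{ in }\Omega^c
\]
has a unique bounded solution $w_\infty$. It is continuous in $\Omega$, and the solution $w$ of~\eqref{CP} satisfies $w(\cdot,t)\to w_\infty$ locally uniformly in $\Omega$. If $H$ and $\varphi$ do not depend on $t$, then $\sup_\Omega|w(\cdot,t)-w_\infty|\le Ce^{-\lambda_0t}$.
\end{teo}

\pf{Proof} Stationary sub and supersolutions are understood as time-independent ones in Definition~\ref{defsol}. They are ordered in $\Omega$, as we see by letting $t\to+\infty$ in~\eqref{est}. This gives uniqueness.

Let $A\ge\|\varphi\|_\infty$ be a constant. For the function equal to $A$ in $\Omega$ and to $\varphi$ elsewhere, (H1) and~\eqref{lambda0} give
\[
-\I+H\ge\lambda_0(A-\|\varphi\|_\infty)+H(x,t,\|\varphi\|_\infty,0)\quad\mbox{in }Q.
\]
The right side is nonnegative for $A$ large. Together with the symmetric estimate and Theorem~\ref{main}, this shows that $w$ is bounded in $Q$.

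By~\eqref{fatou}, the upper half-relaxed limit of $(w^*)^\varphi(x,t+s)$ as $s\to+\infty$ is a stationary subsolution. Likewise, the lower half-relaxed limit of $(w_*)_\varphi(x,t+s)$ is a stationary supersolution. They therefore coincide in $\Omega$, which gives the locally uniform convergence. Their common value $w_\infty$ is a solution by Lemma~\ref{inner}. The last assertion is~\eqref{est} applied to the envelopes of $w$ and $w_\infty$. \qed

\begin{thebibliography}{99}

\bibitem{BB} G. Barles and J. Burdeau, \emph{The Dirichlet problem for semilinear second-order degenerate elliptic equations and applications to stochastic exit time control problems}, Comm. Partial Differential Equations 20 (1995), 129--178.

\bibitem{BCI} G. Barles, E. Chasseigne and C. Imbert, \emph{On the Dirichlet problem for second-order elliptic integro-differential equations}, Indiana Univ. Math. J. 57 (2008), 213--246.

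\bibitem{BI} G. Barles and C. Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 567--585.

\bibitem{BP} G. Barles and B. Perthame, \emph{Exit time problems in optimal control and vanishing viscosity method}, SIAM J. Control Optim. 26 (1988), 1133--1148.

\bibitem{BR} G. Barles and E. Rouy, \emph{A strong comparison result for the Bellman equation arising in stochastic exit time control problems and its applications}, Comm. Partial Differential Equations 23 (1998), 1995--2033.

\bibitem{BT} G. Barles and E. Topp, \emph{Existence, uniqueness and asymptotic behavior for nonlocal parabolic problems with dominating gradient terms}, SIAM J. Math. Anal. 48 (2016), 1512--1547. Numbering refers to arXiv:1404.7804.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

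\bibitem{Ghilli} D. Ghilli, \emph{On Neumann problems for nonlocal Hamilton--Jacobi equations with dominating gradient terms}, arXiv:1601.04308.

\bibitem{HSW} Y. Han, Q. Song and G. Wang, \emph{Exit problems as the generalized solutions of Dirichlet problems}, arXiv:1806.09302.

\bibitem{QR} A. Quaas and A. Rodr\'iguez, \emph{Analysis of the attainment of boundary conditions for a nonlocal diffusive Hamilton--Jacobi equation}, arXiv:1804.05121.

\bibitem{Soner} H. M. Soner, \emph{Optimal control with state-space constraint I}, SIAM J. Control Optim. 24 (1986), 552--561.

\bibitem{Topp} E. Topp, \emph{Existence and uniqueness for integro-differential equations with dominating drift terms}, Comm. Partial Differential Equations 39 (2014), 1523--1554.

\bibitem{ZZ} X. Zhang and G. Zhao, \emph{Dirichlet problem for supercritical non-local operators}, arXiv:1809.05712.

\end{thebibliography}

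\end{document}
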